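\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{example}{Example}
\newtheorem*{remark}{Remark}

\newcommand{\actdim}{\operatorname{actdim}}
\newcommand{\gdim}{\operatorname{gdim}}
\newcommand{\cd}{\operatorname{cd}}
\newcommand{\vcd}{\operatorname{vcd}}
\newcommand{\Eq}{\operatorname{Eq}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
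\title{Action Dimension of Lattices in Thick Buildings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Gamma$ act properly and cocompactly on a thick building of arbitrary type $W$. We bound the action dimension of $\Gamma$ below by an explicit number $b(W)$, computed from the virtual cohomological dimensions of $W$ over all the fields $\ff_p$. If $\Gamma$ is torsion-free and $\vcd W\ne2$, we show that the action dimension is $b(W)$ or $b(W)+1$. Both values occur. We also give criteria for the exact value, and compute it for a family of lattices where it is governed by the prime $3$.
\end{abstract}

\section{Introduction}

For a discrete group $\Gamma$, the \emph{action dimension} $\actdim(\Gamma)$ is the least $m$ for which some contractible $m$-manifold carries a proper $\Gamma$-action. When $\Gamma$ has a finite classifying space, it is at most twice the geometric dimension $\gdim(\Gamma)$, by a theorem of Stallings \cite{stallings}. The standard source of lower bounds is the coarse van Kampen obstruction of Bestvina, Kapovich and Kleiner \cite{bkk}.

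Schreve \cite{schreve} used this obstruction to prove that a cocompact lattice in a thick $n$-dimensional Euclidean building has action dimension at least $2n$, with equality in the torsion-free case. He observed that the lower bound also holds for right-angled hyperbolic buildings, by work of Dymara and Osajda \cite{do}, and proposed the following.

\begin{conjecture}
A cocompact lattice $\Gamma$ in any thick, locally finite building satisfies $\actdim(\Gamma)\ge2\gdim(\Gamma)$.
\end{conjecture}

The van Kampen obstruction has order two, and the computations of \cite{ados} for right-angled Artin groups show that the action dimension can drop when the top cohomology is odd torsion. Related computations for graph products and other complexes of groups are in \cite{dls}.

We determine the action dimension of torsion-free cocompact lattices in thick buildings to within one, and often exactly. Every prime enters the answer. Let $(W,S)$ be a Coxeter system with $S$ finite and $W$ infinite, and let $\Sigma$ be its Davis complex. For a prime $p$, put
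\[
d_p=\vcd_{\ff_p}W=\max\{i \mid H^i_c(\Sigma;\ff_p)\ne0\},\qquad n=\vcd W=\max_p d_p .
\]
These numbers can be read off from the nerve of $W$; see Section \ref{lattices}. Define
\[
b_p(d)=d+1+\left\lceil\frac{d-1}{p-1}\right\rceil,\qquad b(W)=\max_p b_p(d_p).
\]
Thus $b_2(d)=2d$, and $m\ge b_p(d)$ if and only if $(p-1)m\ge pd+p-2$. All buildings will be locally finite, and are identified with their Davis realizations.

\begin{theorem}\label{main}
Let $\Gamma$ act properly and cocompactly on a thick building of type $(W,S)$. Then $\actdim(\Gamma)\ge b(W)$. If $\Gamma$ is torsion-free and $n\ne2$, then
\[
b(W)\le\actdim(\Gamma)\le b(W)+1 ,
\]
and both values occur.
\end{theorem}

If $W$ is a cocompact reflection group of $\mathbb{E}^n$ or $\mathbb{H}^n$, then $b(W)=2n$. In the excluded case $n=2$ we have $b(W)=4$, which is the action dimension whenever $\Gamma$ has a finite $2$-dimensional classifying space. The next theorem chooses between the two values in many cases.

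\begin{theorem}\label{exact}
Let $\Gamma$ be as in Theorem \ref{main} and torsion-free, with $n\ge3$.
\begin{enumerate}
\item[(a)] If $b_p(d_p)<2d_2$ for every odd $p$, then $\actdim(\Gamma)=2d_2$.
\item[(b)] Suppose that $d_3=n$, and that either $n$ is even or $H_c^{(n+1)/2}(\Sigma;\ff_3)=0$. Then
$\actdim(\Gamma)=\max\{2d_2,\ \lceil 3n/2\rceil+1\}$.
\end{enumerate}
\end{theorem}

For instance, there is a lattice $\Gamma_0$ in a right-angled building such that the direct power $\Gamma_0^j$ has geometric dimension $3j$, mod $2$ cohomological dimension $2j$, and
\[
\actdim(\Gamma_0^j)=\lceil 9j/2\rceil+1\qquad\text{for all } j\ge2 .
\]
So the action dimension can be arbitrarily far from twice either dimension. We also find that, for $n\ge4$, a torsion-free lattice satisfies the conjecture exactly when $d_2=n$. We do not decide between $b(W)$ and $b(W)+1$ in every case.

For the lower bound, we show that a thick building contains, at the level of mod $p$ chains, the infinite cone on the $(d_p-1)$-skeleton of an arbitrarily large simplex. We then apply a noncompact version of the $\zz/p$-equivariant van Kampen--Flores argument of Sarkaria \cite{sarkaria} and Volovikov \cite{volovikov}. The use of chain maps in place of embeddings follows \cite{gpptw}.

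For the upper bound, we construct the homotopy type of the boundary of a thickening and then apply surgery. This is the strategy by which Avramidi \cite{avramidi} obtained rational thickenings of duality groups. In the metastable range, Poincar\'e thickenings are studied by Klein \cite{klein2}.

Section \ref{obstruction} develops the obstruction. In Section \ref{apartments} we prove a vanishing theorem for families of apartments, and in Section \ref{lower} we use it to obtain the lower bounds. Section \ref{thickenings}, which does not involve buildings, contains the upper bounds. The two theorems and the examples are assembled in Section \ref{lattices}.

\section{An Embedding Obstruction for Each Prime}\label{obstruction}

In Sections \ref{obstruction}--\ref{lower}, $p$ is a fixed prime and all coefficients are in $\ff_p$. Manifolds are topological, and we remove their boundaries. The group $G=\zz/p$ acts on $p$-fold products by cyclic permutation. For a $G$-chain complex $C$, we write $H^*_G(C)$ for its equivariant (Borel) cohomology. If $H_i(C)=0$ for $i<c$, then $H^i_G(C)=0$ for $i<c$, and $H^c_G(C)\to H^c(C)^G$ is an isomorphism.

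Let $d\ge1$ and $[N]=\{1,\dots,N\}$. Let $A_*$ be the augmented chain complex of the $(d-1)$-skeleton of the simplex on $[N]$, graded so that a subset $\sigma\subset[N]$ has degree $|\sigma|$.

\begin{definition}
A \emph{homological $d$-cone on $N$ vertices} in a locally compact space $Y$ consists of the following.
\begin{itemize}
\item Closed sets $Y_\sigma\subset Y$ for all $\sigma\subset[N]$, such that $Y_\sigma\subset Y_\tau$ if $\sigma\subset\tau$, and $Y_\sigma\cap Y_\tau$ is compact if $\sigma\cap\tau=\emptyset$.
\item A chain map $z$ from $A_*$ to the locally finite singular chains of $Y$, such that $z(\sigma)$ is supported in $Y_\sigma$ and $z(\emptyset)$ is a single point.
\end{itemize}
\end{definition}

\begin{theorem}\label{cone}
If a contractible $m$-manifold $M$ contains a homological $d$-cone on $N>(2p-1)d$ vertices, then $m\ge b_p(d)$.
\end{theorem}

We first set up the class that will give the obstruction. The chain $z(\{N\})$ has a single point as its boundary, so $Y_{\{N\}}$ is not compact. Hence there is a point $y_0\in M-Y_{[N-1]}$. Choose a contraction $H_s\colon M\to M$, $s\in[0,1]$, which is constant at $y_0$ for $s\le1/4$ and is the identity for $s\ge1/2$. Put
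\begin{align*}
T&=\{t\in[0,1]^p\mid\text{at least two coordinates of $t$ equal }1\},\\
T'&=\{t\in T\mid\text{some coordinate of $t$ equals }0\},\\
Z&=\{(t,H_{t_1}y,\dots,H_{t_p}y)\mid t\in T,\ y\in M\}\subset T\times M^p .
\end{align*}
The space $T$ is a cone on $T'$ with apex $\one=(1,\dots,1)$, and $T'$ is homeomorphic to the $(p-3)$-skeleton of a $(p-1)$-simplex. So $H_*(T,T')$ is concentrated in degree $p-2$. The set $Z$ is closed and $G$-invariant. For $p=2$ it is just the diagonal of $M^2$.

\begin{lemma}\label{thom}
The cohomology of the pair $(T\times M^p,\ T\times M^p-Z)$ is $\ff_p$ in degree $(p-1)m$ and zero otherwise. Its generator lifts to an equivariant class $U$, whose restriction to each fixed point $(\one,y,\dots,y)$ is nonzero in $H^{(p-1)m}(G)$.
\end{lemma}

\begin{proof}
The open sets $T_l=\{t\in T\mid t_l>1/2\}$ cover $T$, and their intersections are star-shaped about $\one$. Over $T_l$, the set $Z$ is the graph of a map $T_l\times M\to M^{p-1}$. So there the pair is a bundle over $T_l\times M$ with fiber $(M^{p-1},M^{p-1}-\text{point})$. Let $\rr^m\subset M$ be a coordinate neighborhood of $y$. Over each intersection of sets $T_l$, restriction to $\{\one\}\times(\rr^m)^p$ is therefore an isomorphism on the cohomology of the pair. By Mayer--Vietoris, the same holds over $T$.

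Thus there is a class $U$ restricting to the equivariant Thom class of the diagonal in $(\rr^m)^p$. At the fixed point, $U$ is the Euler class of $m$ copies of the reduced regular representation of $G$. This class is nonzero because $G$ acts freely on the unit sphere of the representation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cone}]
Let $J$ be the join of $d$ disjoint sets of $2p-1$ vertices in $[N-1]$. Let $D_*\subset A_*^{\otimes p}$ be spanned by the tensors $\sigma_1\otimes\dots\otimes\sigma_p$ of pairwise disjoint, possibly empty, simplices of $J$. Then $D_*$ is the $d$-th tensor power of the augmented chain complex of the $p\times(2p-1)$ chessboard complex, graded by number of vertices. That complex is $(p-2)$-connected \cite{blvz}, so $H_i(D_*)=0$ for $i<pd$.

If the $\sigma_l$ are pairwise disjoint subsets of $[N-1]$, then $T\times Y_{\sigma_1}\times\dots\times Y_{\sigma_p}$ meets $Z$ in a compact set. Indeed, the point $y$ in the definition of $Z$ must lie in two of the sets $Y_{\sigma_l}$. Over $T'$ the intersection is empty, by the choice of $y_0$. Taking cross products and discarding the simplices that miss $Z$, we obtain a chain map
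\[
\Psi\colon C_*(T,T')\otimes D_*\longrightarrow C_*(T\times M^p,\ T\times M^p-Z).
\]
It is $G$-equivariant if cross products are defined by the shuffle map. By Lemma \ref{thom}, the class $\Psi^*U$ is nonzero on the subcomplex spanned by $\one\otimes\emptyset\otimes\dots\otimes\emptyset$. The domain of $\Psi$ has no homology below degree $pd+p-2$, so $(p-1)m\ge pd+p-2$.
\end{proof}

When $p=3$ we also need to understand the case of equality. Now $T$ is a tripod and $I=\{t\in T\mid t_2=1\}$ is an arc. Define $h_l\colon I\times M\to M$ by $h_l(t,y)=H_{t_l}y$. For a set $\rho$ of $d+1$ vertices, $z(\partial\rho)$ is a locally finite $d$-cycle in $Y_\rho$. Let $\lambda_\rho\in H^{m-d}(M,M-Y_\rho)$ be its Poincar\'e dual.

\begin{lemma}\label{borderline}
In Theorem \ref{cone}, suppose that $p=3$, $2m=3d+1$ and $N\ge5d+4$. Then there are pairwise disjoint sets $\rho_1,\rho_2,\rho_3\subset[N-1]$ of size $d+1$ with
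\[
\big\langle h_1^*\lambda_{\rho_1}\cup h_3^*\lambda_{\rho_3},\ I\times z(\partial\rho_2)\big\rangle\ne0 .
\]
\end{lemma}

The pairing is defined because the cup product is supported in $I\times(Y_{\rho_1}\cup Y_{\rho_3})$ and away from $\partial I\times M$.

\begin{proof}
The class $\Psi^*U$ now lies in the lowest possible degree, so it is nonzero in ordinary cohomology. The three arcs $\{t_l=1\}$ span $H_1(T,T')$ and are permuted cyclically. Hence $\Psi^*U$ is nonzero on $I\otimes\xi$ for some cycle $\xi\in D_{3d}$.

As a top-dimensional cycle of $A_*^{\otimes3}$, the element $\xi$ lies in the tensor cube of the space of $d$-cycles supported on $J$. Choose three vertices $f_1,f_2,f_3\in[N-1]$ outside $J$. The map $\sigma\mapsto\partial(f_l*\sigma)$ fixes these $d$-cycles. Applying it in the $l$-th factor for each $l$, we write $\xi$ as a combination of tensors $\partial\rho_1\otimes\partial\rho_2\otimes\partial\rho_3$ with the $\rho_l$ pairwise disjoint. So $U$ is nonzero on some $I\times z(\partial\rho_1)\times z(\partial\rho_2)\times z(\partial\rho_3)$.

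Over $I$, the set $Z$ is given by the equations $y_1=h_1(t,y_2)$ and $y_3=h_3(t,y_2)$. Up to sign, $U$ is thus the cup product of the pullbacks of the Thom class of the diagonal of $M^2$ under the two maps $(y_l,h_l(t,y_2))$, $l=1,3$. The slant product of that Thom class with $z(\partial\rho_l)$ is $\pm\lambda_{\rho_l}$, which gives the formula.
\end{proof}

\section{Families of Apartments}\label{apartments}

Our references for buildings are \cite{ab} and \cite[Chapter 18]{davis}. For $v\in W$ and $s\in S$, let $\alpha(v,s)\subset W$ be the unique root containing $v$ but not $vs$. A nonempty subset of $W$ is \emph{convex} if it is closed under minimal galleries, or equivalently if it is an intersection of roots. We will repeatedly use that a convex set containing $v$ but not $vs$ lies in $\alpha(v,s)$. The convex hull of a finite set is finite. For $C\subset W$, let $|C|\subset\Sigma$ be the union of the corresponding closed chambers. If $C$ is convex, then $|C|$ is convex in the CAT(0) metric of $\Sigma$.

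Let $\Delta$ be a thick building of type $(W,S)$, with Weyl distance $\delta$ and CAT(0) Davis realization $X$. Fix a chamber $c$, with center $o\in X$.

\begin{definition}
A \emph{chart} is a map $\phi\colon W\to\Delta$ with $\phi(1)=c$ and $\delta(\phi(v),\phi(w))=v^{-1}w$ for all $v,w$. For two charts, $\Eq(\phi,\psi)$ denotes the subset of $W$ on which they agree.
\end{definition}

A chart induces a simplicial isometric embedding $\phi\colon\Sigma\to X$, which is a section of the retraction $X\to\Sigma$ centered at $c$. The set $\Eq(\phi,\psi)$ contains $1$. It is convex, since a minimal gallery is determined by its type and its ends.

\begin{lemma}\label{modify}
Let $\phi$ be a chart, suppose $1\in\alpha=\alpha(v,s)$, and let $x\ne\phi(v)$ be $s$-adjacent to $\phi(v)$. Then some chart agrees with $\phi$ on $\alpha$ and sends $vs$ to $x$.
\end{lemma}

\begin{proof}
For $w\in\alpha$ we have $\ell(w^{-1}vs)>\ell(w^{-1}v)$, so $\delta(\phi(w),x)=w^{-1}vs$. The prescribed map on $\alpha\cup\{vs\}$ therefore preserves Weyl distance. Any such map on a subset of $W$ extends to all of $W$ \cite[Theorem 5.73]{ab}.
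\end{proof}

Fix a reference chart $\phi_0$, and write $P(\phi)=\Eq(\phi,\phi_0)$. We group charts according to the walls along which they leave $\phi_0$.

\begin{definition}
Let $\cR$ be a finite set of roots, each containing $1$, whose intersection is finite. Then $\cA(\cR)$ is the set of charts $\phi$ such that $P(\phi)$ is finite and is an intersection of members of $\cR$.
\end{definition}

This set is nonempty. Indeed, if $\alpha\in\cR$ does not contain $P(\phi)$, then $\alpha=\alpha(v,s)$ for some $v,vs\in P(\phi)$. By thickness and Lemma \ref{modify}, we can change $\phi$ at $vs$ while keeping it on $\alpha$. This replaces $P(\phi)$ by $P(\phi)\cap\alpha$. Starting from $\phi_0$, we reach a chart with $P(\phi)=\bigcap\cR$.

Only finitely many sets $P(\phi)$ occur for $\phi\in\cA(\cR)$. Let $C$ be a finite convex set containing all of them and all chambers adjacent to them, so that $\phi|_C$ determines $P(\phi)$. The next lemma says that $\cA(\cR)$ can be shelled.

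\begin{lemma}\label{shell}
There is a total order on the finite set $\{\phi|_C\mid\phi\in\cA(\cR)\}$ with the following property. If $\psi|_C<\phi|_C$, then there are a root $\alpha\supset\Eq(\phi,\psi)$ and a chart $\chi\in\cA(\cR)$ such that $\chi=\phi$ on $\alpha$ and $\chi|_C<\phi|_C$.
\end{lemma}

\begin{proof}
Order the possible sets $P(\phi)$ by a total order extending inclusion, and fix a total order on the chambers of $\Delta$. For each possible $P$, choose a chain $P=C_0\subset C_1\subset\dots\subset C_k=C$, where $C_i$ is the convex hull of $C_{i-1}$ and an element $v_is_i\notin C_{i-1}$ with $v_i\in C_{i-1}$. Compare charts first by $P(\phi)$, and then lexicographically by the sequence $(\phi(v_is_i))_i$. Since equalizers are convex, $P(\phi)$ and the first $i$ terms determine $\phi|_{C_i}$. So this is a total order on the restrictions.

Let $\psi|_C<\phi|_C$. In each of two cases we choose $v\in\Eq(\phi,\psi)$ with $vs\notin\Eq(\phi,\psi)$. We put $\alpha=\alpha(v,s)\supset\Eq(\phi,\psi)$, and let $\chi$ agree with $\phi$ on $\alpha$ and with $\psi$ at $vs$.

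Suppose first that $P(\psi)\ne P(\phi)$. Then $P(\phi)\not\subset P(\psi)$, so we can choose $v,vs\in P(\phi)$ with $v\in P(\psi)$ and $vs\notin P(\psi)$. As $P(\psi)$ is an intersection of members of $\cR$, we have $\alpha\in\cR$. The set $P(\chi)$ contains $v$ but not $vs$, so $P(\chi)=P(\phi)\cap\alpha$. Thus $\chi$ lies in $\cA(\cR)$ and precedes $\phi$.

Now suppose that $P(\psi)=P(\phi)=P$. Take $(v,s)=(v_i,s_i)$, where $i$ is the first index at which the sequences differ. Then $C_{i-1}\subset\alpha$, and $\chi=\psi$ on $C_i$. It remains to check that $P(\chi)=P$. Certainly $P(\chi)\cap\alpha=P$. If $P(\chi)\not\subset\alpha$, then $P(\chi)$ contains an element $us'\notin\alpha$ with $u\in P$. The convex set $C_i$ contains $u$ and is not contained in $\alpha=\alpha(u,s')$, so $us'\in C_i$. Then $\psi(us')=\chi(us')=\phi_0(us')$, contradicting $P(\psi)=P\subset\alpha$.
\end{proof}

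Triangulate $\Sigma$ as the order complex of the poset of spherical cosets. For a simplex $\kappa$, let $\beta(\kappa)\subset W$ be the finite set of chambers containing it. Let $\cE_\cR(\kappa)$ be the vector space with basis
\[
\{\phi|_{\beta(\kappa)}\mid\phi\in\cA(\cR)\}.
\]
If $\kappa'$ is a face of $\kappa$, then $\beta(\kappa')\supset\beta(\kappa)$, and restriction gives a map $\cE_\cR(\kappa')\to\cE_\cR(\kappa)$. So we have a cochain complex $C^*(\Sigma;\cE_\cR)=\prod_\kappa\cE_\cR(\kappa)$. If $\cR\subset\cR'$, it is a subcomplex of $C^*(\Sigma;\cE_{\cR'})$. An ordinary cochain $a$ and a chart $\phi\in\cA(\cR)$ give a cochain $a\otimes\phi$.

\begin{theorem}\label{acyclic}
We have $H^i(\Sigma;\cE_\cR)=0$ for $i>0$. On any finite subcomplex of $\Sigma$, a $0$-cocycle of $C^*(\Sigma;\cE_\cR)$ agrees with a finite linear combination of cocycles $1\otimes\phi$.
\end{theorem}

\begin{proof}
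Let $K\subset\Sigma$ be a finite convex subcomplex. Choose $C$ as above so that it contains $\beta(\kappa)$ for all $\kappa\subset K$. Filter $C^*(K;\cE_\cR)$ using the initial segments of the order in Lemma \ref{shell}. The quotient at $\phi|_C$ has one generator for each simplex $\kappa$ such that no earlier chart agrees with $\phi$ on $\beta(\kappa)$.

Let $\mathcal J$ be the set of roots on which $\phi$ agrees with an earlier chart. By Lemma \ref{shell}, the condition on $\kappa$ says exactly that $\beta(\kappa)\not\subset\alpha$ for all $\alpha\in\mathcal J$. Hence the quotient is the ordinary cochain complex of
\[
K\cap\bigcap_{\alpha\in\mathcal J}|W-\alpha| .
\]
This subcomplex is convex or empty. Its cohomology vanishes in positive degrees, and in degree zero it is spanned by the image of $1\otimes\phi$. This proves both statements with $K$ in place of $\Sigma$. Finally, exhaust $\Sigma$ by such subcomplexes. Their cochain complexes are finite-dimensional, so cohomology commutes with the inverse limit.
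\end{proof}

\section{Homological Cones in Buildings}\label{lower}

Suppose that $H^d_c(\Sigma)\ne0$. Then $d\ge1$, since $W$ is infinite. Choose a finitely supported simplicial $d$-cocycle $\theta$ and a locally finite simplicial $d$-cycle $\zeta$ with $\langle\theta,\zeta\rangle=1$.

Choose finite convex sets $1\in P_1\subset P_2\subset\dots\subset P_N$ in $W$. We require that $P_1$ contain $\beta(\kappa)$ for all $\kappa$ in the support of $\theta$, and that $P_{i+1}$ contain all chambers adjacent to $P_i$. Put
\[
\cR_i=\{\alpha(v,s)\mid v\in P_i,\ vs\notin P_i\}.
\]
Then $\bigcap\cR_i=P_i$. No root in $\cR_i$ contains $P_{i+1}$, so the sets $\cR_i$ are pairwise disjoint. For nonempty $\sigma\subset[N]$, define
\[
\cR_\sigma=\bigcup_{i\in\sigma}\cR_i,\qquad \cA_\sigma=\cA(\cR_\sigma),\qquad \cE_\sigma=\cE_{\cR_\sigma},\qquad X_\sigma=\bigcup_{\phi\in\cA_\sigma}\phi(\Sigma),
\]
and let $X_\emptyset=\{o\}$. Each $X_\sigma$ is a subcomplex of $X$, star-shaped about $o$.

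\begin{lemma}\label{diverge}
If $\sigma\cap\tau=\emptyset$, then for every $r$ the set of points of $X_\sigma$ within distance $r$ of $X_\tau$ is bounded.
\end{lemma}

\begin{proof}
We may assume that $\sigma$ and $\tau$ are nonempty. For $\phi\in\cA_\sigma$ and $\psi\in\cA_\tau$, we claim that $\Eq(\phi,\psi)=P(\phi)\cap P(\psi)$. Otherwise, by convexity, there is $v\in P(\phi)\cap P(\psi)$ such that some $vs\in\Eq(\phi,\psi)$ lies outside one, hence both, of $P(\phi)$ and $P(\psi)$. Then $\alpha(v,s)\in\cR_\sigma\cap\cR_\tau$, which is empty.

Suppose $\phi(x)=\psi(x')$. Retracting to $\Sigma$ gives $x=x'$. Both charts send the shortest chamber containing $x$ to the chamber containing $\phi(x)$ that is closest to $c$. So $x\in|\Eq(\phi,\psi)|$, and it follows that $X_\sigma\cap X_\tau$ is bounded.

For large $R$, the intersections of $X_\sigma$ and $X_\tau$ with the $R$-sphere about $o$ are therefore some distance $\varepsilon>0$ apart. Let $x\in X_\sigma$ and $x'\in X_\tau$ be at distance at most $r$, and suppose that the one nearer to $o$ is at distance $R'\ge R$ from $o$. The CAT(0) inequality gives $\varepsilon\le2rR/R'$, which bounds $R'$.
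\end{proof}

\begin{theorem}\label{cones}
The sets $X_\sigma$ carry a homological $d$-cone $z$ on $N$ vertices. For $|\rho|=d+1$, the cycle $z(\partial\rho)$ agrees on any given compact set with a finite linear combination of cycles $\phi_*\zeta$, where $\phi\in\cA_\rho$.
\end{theorem}

\begin{proof}
Every chart in $\cA_\sigma$ agrees with $\phi_0$ on $P_1$. So the cocycle $a(\emptyset)=\theta\otimes\phi_0$ belongs to every $C^d(\Sigma;\cE_\sigma)$. By induction on $|\sigma|\le d$, choose
\[
a(\sigma)\in C^{d-|\sigma|}(\Sigma;\cE_\sigma)
\]
whose coboundary is $a(\partial\sigma)$. This is possible by Theorem \ref{acyclic}, because $a(\partial\sigma)$ is a cocycle of positive degree with coefficients in $\cE_\sigma$.

There is a cap product $\cap\,\zeta$ from $C^i(\Sigma;\cE_\sigma)$ to the locally finite $(d-i)$-chains of $X_\sigma$, given by $(a\otimes\phi)\cap\zeta=\phi_*(a\cap\zeta)$ and extended to locally finite sums. It is well defined since $\phi|_{\beta(\kappa)}$ determines $\phi$ on every simplex having $\kappa$ as a face. As $\zeta$ is a cycle, it turns the coboundary into the boundary, up to a sign depending on $i$. With suitable signs, $z(\sigma)=\pm a(\sigma)\cap\zeta$ is a chain map.

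The chain $\phi_{0*}(\theta\cap\zeta)$ is finite and has augmentation $1$, so it is homologous to $o$ in $\phi_0(|P_1|)$. Correcting all the $z(\{i\})$ by the same finite $1$-chain, we may take $z(\emptyset)=o$. The sets $X_\sigma$ satisfy the required conditions by Lemma \ref{diverge}. For the last statement, apply Theorem \ref{acyclic} to the $0$-cocycle $a(\partial\rho)$.
\end{proof}

The lower bounds now follow, with no group action involved.

\begin{theorem}\label{lowerbound}
Let $F\colon X\to M$ be a proper map to a contractible $m$-manifold whose point preimages have uniformly bounded diameter. Suppose that $H^d_c(\Sigma;\ff_p)\ne0$.
\begin{enumerate}
\item[(a)] We have $m\ge b_p(d)$.
\item[(b)] If $p=3$, $d\ge3$ is odd, and $H^{(d+1)/2}_c(\Sigma;\ff_3)=0$, then $m\ge b_3(d)+1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $N$ large. By Lemma \ref{diverge} and Theorem \ref{cones}, the sets $Y_\sigma=F(X_\sigma)$ and the chains $F_*z(\sigma)$ form a homological $d$-cone in $M$. So (a) follows from Theorem \ref{cone}.

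For (b), suppose that $m=b_3(d)$, that is, $2m=3d+1$. Take $\rho_1,\rho_2,\rho_3$ from Lemma \ref{borderline}. For a cycle supported in $Y_{\rho_2}$, the pairing in that lemma depends only on the simplices meeting the compact set $Y_{\rho_2}\cap(Y_{\rho_1}\cup Y_{\rho_3})$. By Theorem \ref{cones}, it is therefore nonzero on $I\times f_*\zeta$, where $f=F\phi$ for some $\phi\in\cA_{\rho_2}$.

Let $K\subset\Sigma$ be any compact set containing $f^{-1}(Y_{\rho_1}\cup Y_{\rho_3})$. For $l=1,3$, consider the open set
\[
O_l=\big(\{t_l<1/4\}\times\Sigma\big)\ \sqcup\ \big(\{t_l>1/2\}\times(\Sigma-K)\big)\subset I\times\Sigma .
\]
The class $h_l^*\lambda_{\rho_l}$ pulls back to $\mu_l\in H^{m-d}(I\times\Sigma,O_l)$. The union $O_1\cup O_3$ contains $\partial I\times\Sigma$ and $I\times(\Sigma-K)$, and $\langle\mu_1\cup\mu_3,I\times\zeta\rangle\ne0$. On the other hand, $\Sigma$ is contractible and $m-d=(d+1)/2\ge2$, so
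\[
H^{m-d}(I\times\Sigma,O_1)\cong H^{m-d-1}(\Sigma-K)\cong H^{m-d}(\Sigma,\Sigma-K).
\]
The direct limit of these groups over $K$ is $H_c^{(d+1)/2}(\Sigma)=0$. Thus $\mu_1=0$ for large $K$, a contradiction.
\end{proof}

\section{Thickenings}\label{thickenings}

Let $B$ be a finite connected complex with fundamental group $\pi$. Write $\cd_pB$ for the largest $i$ with $H^i(B;\zz_{(p)}\pi)\ne0$. Above this degree, cohomology vanishes with coefficients in every $\zz_{(p)}\pi$-module.

\begin{theorem}\label{upper}
Let $\Gamma$ have a finite classifying space $B$ and cohomological dimension $n\ge3$. Let $m\ge2\cd_2B$, and suppose that either
\begin{enumerate}
\item[(a)] $m\ge b_p(\cd_pB)+1$ for all odd primes $p$, or
\item[(b)] $2m\ge3n+2$.
\end{enumerate}
Then $B$ is homotopy equivalent to a compact $m$-manifold, so $\actdim(\Gamma)\le m$.
\end{theorem}

Until the proof of this theorem, $B$ need not be aspherical. We work with spaces and spectra over $B$, and all homotopy-theoretic constructions are fiberwise. A based space over $B$ is a fibration with a section. A space or spectrum is \emph{$r$-connective} if its homotopy groups vanish below degree $r$; over $B$, this refers to the fibers.

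We write $C_*$ for chain complexes over $\zz\pi$. A bounded below spectrum $E$ over $B$ has such a complex, with $C_*(\Sigma^\infty Y)=C_*(Y,B)$. By the Serre spectral sequence, $E$ is $r$-connective if and only if $C_*(E)$ has no homology below degree $r$.

We need two lemmas. The first is a form of Klein's truncation lemma \cite{klein1}.

\begin{lemma}\label{truncate}
Let $(Y,L)$ be a CW pair with $Y$ connected and $\pi_1Y=\pi$. Let $k\ge3$, let $C$ be a finite free $\zz\pi$-complex vanishing above degree $k$, and let $C_*(Y,L)\to C$ be a chain map whose cone has no homology in degrees $\le k$. Then there are a complex $Q\supset L$ and a $(k-1)$-connected map $Q\to Y$, the identity on $L$, such that $C_*(Q,L)\to C$ is an equivalence. If $L$ is finite, then $Q$ is homotopy finite.
\end{lemma}

\begin{proof}
Let $Q'=L\cup Y^{(k-1)}$, and let $C'$ be the cone of $C_*(Q',L)\to C$. This is a bounded free complex that vanishes above degree $k$ and has no homology below degree $k$. So $H_k(C')$ is projective. By the Eilenberg swindle, it becomes free after we wedge onto $Q'$ infinitely many $(k-1)$-spheres, mapped trivially to $Y$. The map $\pi_k(Y,Q')\cong H_k(C_*(Y,Q'))\to H_k(C')$ is onto by hypothesis. Attaching $k$-cells along lifts of a basis gives $Q$. The last statement is Wall's finiteness criterion \cite{wall1}.
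\end{proof}

The second lemma approximates a $p$-local spectrum by a suspension spectrum. The proof uses an automorphism to separate obstructions by weight. This device is familiar from formality theorems such as \cite{ch}; for a general theory of such approximations, see \cite{heuts}.

\begin{lemma}\label{weights}
Let $E$ be a $p$-local $r$-connective spectrum over $B$, where $r\ge2$, and let $k\le p(r-1)+2$. There is a map $Y\to\Omega^\infty E$ of based spaces over $B$, with simply connected fiber $\Phi$, such that the fiber of $\Sigma^\infty Y\to E$ is $k$-connective. If $E$ is rationally $r_0$-connective with $2r_0\ge k$, then the homotopy groups of $\Phi$ are $p$-torsion.
\end{lemma}

\begin{proof}
For a $1$-connective spectrum $E'$, the spectrum $\Sigma^\infty\Omega^\infty E'$ has a natural tower, finite in each degree, with layers $(E'^{\wedge c})_{hS_c}$ for $c\ge1$. The map to its first stage is the counit \cite{ak}. In particular $Y=\Omega^\infty E$ works if $k\le2r$, so we may assume that $k>2r$ and $p$ is odd.

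Choose an integer $a$ generating $\ff_p^\times$. Extend $E$ over $B\times S^1$ so that the monodromy $\tau$ around $S^1$ is multiplication by $a$. Say that a $\zz_{(p)}[\tau]$-module has \emph{weight} $w$ if it is killed by a power of $\tau-a^w$. Weights pass to subquotients, and add under $\otimes$ and $\operatorname{Tor}$. If the homology groups of $E'$ have weight $w$, then those of $(E'^{\wedge c})_{hS_c}$ have weight $cw$.

We construct based spaces $Y_i$ over $B\times S^1$ for $2r\le i\le k$, starting with $Y_{2r}=\Omega^\infty E$. The fiber $R_i$ of $\Sigma^\infty Y_i\to E$ will be $i$-connective. For $i<k$, the map $Y_{i+1}\to Y_i$ will have fiber $K(\Lambda_i,i-1)$, where $\Lambda_i$ is the local system $\pi_iR_i=H_iR_i$, and the following will hold.
\begin{quote}
$(*)$ The module $\Lambda_i$ is a direct sum of modules of weights $w$ satisfying $2\le w\le p-1$ and $w(r-1)+2\le i$.
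\end{quote}

Suppose that $Y_i$ has been built, with $i<k$, and that $(*)$ holds for all $h<i$. We prove $(*)$ for $i$, working over a point of the base. There is an exact sequence
\[
H_{i+1}(\Omega^\infty E,Y_i)\longrightarrow\Lambda_i\longrightarrow H_i(R_{2r}).
\]
Compute the left-hand group by the Serre spectral sequences of the fibrations constructed so far. Then apply the tower above to $E$, and to the Eilenberg--MacLane spectra of the weight summands of the $\Lambda_h$. This gives a finite filtration of $\Lambda_i$ in which each quotient comes from some number $c\ge1$ of smash factors.

A factor $E$ has weight $1$ and starts in degree $r$. A factor of weight $w'$ from $\Lambda_h$ starts in degree $h-1\ge w'(r-1)+1$. So a nonzero quotient of total weight $w$ has $i\ge w(r-1)+c$. If $c\ge2$, then $w\ge2$ and $i\ge w(r-1)+2$. If $c=1$, the factor comes from some $\Lambda_h$, because $R_{2r}$ omits the first layer and every term of the left-hand group involves a fiber. Then the same two inequalities follow from $(*)$ for $h<i$. In both cases $i<p(r-1)+2$ forces $w\le p-1$. The numbers $a^w$ with $1\le w\le p-1$ are distinct mod $p$, so $\Lambda_i$ splits by weight. This proves $(*)$, and also shows that $\tau-a$ is invertible on $\Lambda_i$.

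The obstruction to extending the Postnikov map $R_i\to\Sigma^iH\Lambda_i$ over $\Sigma^\infty Y_i$ is a map $E\to\Sigma^{i+1}H\Lambda_i$ over $B\times S^1$. On maps over $B$, the monodromy acts as $a^{-1}\tau$. Since $a^{-1}\tau-1$ is invertible, the Wang sequence shows that the obstruction group is zero. We obtain a map $Y_i\to K(\Lambda_i,i)$, and let $Y_{i+1}$ be its fiber.

The fiber of $Y_i/Y_{i+1}\to K(\Lambda_i,i)$ is the join $Y_{i+1}*K(\Lambda_i,i-1)$, which is $(i+r)$-connective. So the map $R_i/R_{i+1}\simeq\Sigma^\infty(Y_i/Y_{i+1})\to\Sigma^iH\Lambda_i$ has $(i+2)$-connective fiber. Hence $R_{i+1}$ is $(i+1)$-connective, and the induction continues. Let $Y$ be the restriction of $Y_k$ to $B$.

Under the last hypothesis, $R_{2r}$ is rationally $k$-connective. If $\Lambda_h$ is torsion for all $h<i$, then $R_i\to R_{2r}$ is a rational equivalence. By induction, $\Lambda_i$ is torsion for all $i<k$.
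\end{proof}

\begin{theorem}\label{section}
Let $B$ be a finite connected complex and let $n=\max_p\cd_pB$. Suppose that $m\ge\max\{6,n+3\}$ and $m\ge b_p(\cd_pB)+1$ for every prime $p$. Then $B$ is homotopy equivalent to a compact, stably parallelizable smooth $m$-manifold $V$ such that $\partial V\to V$ has a homotopy section and $(m-1-n)$-connective homotopy fiber.
\end{theorem}

\begin{proof}
Let $V'$ be a regular neighborhood of a polyhedral model of $B$ in $\rr^l$, with $l$ large. By general position, $\partial V'$ is a based space over $V'\simeq B$. Put
\[
E=\Sigma^{m-l}\Sigma^\infty\partial V',\qquad k=m-1,\qquad r_p=k-\cd_pB\ge2 .
\]
By Poincar\'e duality, $C_*(E)\simeq C^{k-*}(B)$, a finite free complex vanishing above degree $k$. The Serre spectral sequence of the path fibration over $(V',\partial V')$ has terms
\[
H_i(V',\partial V';H_j(\Omega B))\cong H^{l-i}(B;H_j(\Omega B)),
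\]
which vanish $p$-locally for $i<l-\cd_pB$. Hence $E_{(p)}$ is $r_p$-connective. The hypothesis at $p$ is equivalent to $k\le p(r_p-1)+2$. In particular $k\le2r_2$, and $E$ is rationally $r_2$-connective.

The set $\mathcal P$ of primes with $\cd_pB>\cd_2B$ is finite. Indeed, the top nonzero cohomology module of a finite free complex is finitely generated. If that of $C^*(B)$ lies above degree $\cd_2B$, it is therefore killed by an odd integer. We invert this integer and repeat.

For $p\in\mathcal P$, let $Y^{(p)}\to\Omega^\infty E_{(p)}$ be given by Lemma \ref{weights}. Its fiber has $p$-torsion homotopy groups. Let $Y$ be the pullback of the product of these maps along $\Omega^\infty E\to\prod_{\mathcal P}\Omega^\infty E_{(p)}$. Localized at $p\in\mathcal P$, the space $Y$ is $Y^{(p)}$. At any other prime it is the localization of $\Omega^\infty E$, and there $k\le2r_p$. So the fiber of $\Sigma^\infty Y\to E$ is $k$-connective.

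Lemma \ref{truncate}, applied to $(Y,B)$, gives a homotopy finite based space $Q$ over $B$ with simply connected fibers and $\Sigma^\infty Q\simeq E$. Its fibers are $(m-1-n)$-connective. Multiplying $V'$ by an interval suspends $\partial V'$ fiberwise. After doing this enough times, the stable equivalence is realized by an equivalence $\Sigma^{l-m}Q\simeq\partial V'$ over $B$. In other words,
\[
(B,Q)\times(D^{l-m},S^{l-m-1})\simeq(V',\partial V').
\]
The fundamental class of $V'$ thus comes from a class in $H_m(B,Q;\zz)$ whose cap product is an equivalence $C^{m-*}(B)\simeq C_*(B,Q)$. Dualizing gives $C^{m-*}(B,Q)\simeq C_*(B)$. Since $\pi_1Q=\pi$, the five lemma gives duality for $Q$. So $(B,Q)$ is a finite Poincar\'e pair of dimension $m$.

The collapse $S^l\to V'/\partial V'\simeq\Sigma^{l-m}(B/Q)$ has degree one, so it determines a degree one normal map to $(B,Q)$ with trivial bundle. As $m\ge6$ and $\pi_1Q=\pi_1B$, the $\pi$--$\pi$ theorem \cite[Theorem 3.3]{wall3} makes it normally bordant to a homotopy equivalence $(V,\partial V)\to(B,Q)$.
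\end{proof}

\subsection{Proof of Theorem \ref{upper}}

We may take $\dim B=n$ \cite{wall1}. Note that $n=\max_p\cd_pB$, and that in both cases the hypotheses give $m\ge n+3\ge6$.

\begin{proof}[Proof in case (a)]
Put $d=\cd_2B$. If $m>2d$, Theorem \ref{section} applies directly. So let $m=2d$; then $d\ge3$. We will remove some $d$-cells from $B$, thicken what remains, and restore the cells as handles.

The module $H^d(B;\zz_{(2)}\Gamma)$ is finitely generated. Choose $u\in H^d(B;(\zz\Gamma)^e)$ whose $e$ components generate it. Let $E$ be the spectrum over $B$ whose fiber is a wedge of $d$-spheres indexed by the free $\Gamma$-set $\Gamma\times[e]$. Then $C_*(E)$ is equivalent to $(\zz\Gamma)^e$ in degree $d$. The obstructions to realizing $u$ by a section of $E$ lie in finitely many cohomology groups of $B$ of degree greater than $d$. These groups are odd torsion. After multiplying $u$ by an odd integer, we may thus realize it by a map $u\colon\mathbb S\to E$ over $B$, where $\mathbb S$ is the constant sphere spectrum.

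Let $Y\to B$ be the fiberwise space of paths in $\Omega^\infty E$ from $0$ to $u$. The tautological nullhomotopy gives a map $\Sigma^\infty_+Y\to\operatorname{fib}(u)$. Over a point of $B$, this is the sum of the identity of $\mathbb S$ and the counit for $\Sigma^{-1}E$. So its fiber is $(2d-2)$-connective. Since $n\le2d-2$, Lemma \ref{truncate} with $L=\emptyset$ gives a finite complex $B_0$ and a $\pi_1$-isomorphism $B_0\to B$ such that $u$ induces $C_*(B,B_0)\simeq C_*(E)$. By the relative Hurewicz theorem, $B$ is obtained up to homotopy by attaching $e$ cells of dimension $d$ to $B_0$.

The exact sequence of the pair and the choice of $u$ give
\[
\cd_2B_0\le d-1,\qquad \cd_pB_0\le\max\{\cd_pB,\ d-1\}.
\]
As $b_p(d-1)\le2d-2$, Theorem \ref{section} gives a $2d$-manifold $V\simeq B_0$. Using the section, move the attaching maps $S^{d-1}\to V$ into $\partial V$. Since $\dim\partial V=2d-1$, general position makes them disjoint embeddings. Their normal bundles are stably trivial and have rank $d$, so they are trivial. Attaching $d$-handles gives the required manifold.
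\end{proof}

\begin{proof}[Proof in case (b)]
For odd $p$ we have $b_p(\cd_pB)\le b_3(n)\le m$. So Theorem \ref{section} gives an $(m+1)$-manifold $V\simeq B$. Its section is an $(m-n-1)$-connected map from $B$ to the $m$-manifold $\partial V$. Wall's embedding theorem \cite{wall2} states that, if $n\le m-3$, a $(2n-m+1)$-connected map from a finite $n$-complex to an $m$-manifold is homotopic to a homotopy equivalence onto a compact codimension zero submanifold. It applies because $2m\ge3n+2$.
\end{proof}

\section{The Action Dimension of Lattices}\label{lattices}

Let $L$ be the nerve of $(W,S)$, and let $L_{S-J}$ be its full subcomplex on $S-J$. By the main theorem of \cite{ddjmo}, a locally finite building $X$ of type $(W,S)$ has
\begin{equation}\label{formula}
H^i_c(X;\zz)\cong\bigoplus_{J\text{ spherical}}\widetilde H^{i-1}(L_{S-J};\zz)\otimes A^J ,
\end{equation}
where the $A^J$ are free abelian. For $X=\Sigma$, every $A^J$ is nonzero \cite[Chapter 8]{davis}. So $d_p$ is the largest $i$ for which some $\widetilde H^{i-1}(L_{S-J};\ff_p)$ is nonzero. For $i>d_p$, the groups $\widetilde H^{i-1}(L_{S-J};\zz)$ are then finite of order prime to $p$. If $\Gamma$ is a torsion-free cocompact lattice, then $H^*(\Gamma;\zz\Gamma)=H^*_c(X;\zz)$, and hence $\cd_p(X/\Gamma)\le d_p$. Moreover $\cd\Gamma=n$ \cite{ddjmo}.

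\begin{proof}[Proof of Theorems \ref{main} and \ref{exact}]
Suppose that $\Gamma$ acts properly on a contractible manifold $M$. As in \cite{bkk}, we build a map $F\colon X\to M$ one skeleton at a time. For each simplex $\kappa$, choose $\gamma_\kappa\in\Gamma$ so that $\gamma_\kappa^{-1}\kappa$ lies in a fixed finite subcomplex. The elements $\gamma_\kappa^{-1}\gamma_{\kappa'}$, for $\kappa'$ a face of $\kappa$, range over a finite set. Every compact subset of $M$ contracts inside a larger one. So we obtain $F$ and a compact set $K\subset M$ with $F(\kappa)\subset\gamma_\kappa K$ for all $\kappa$. Since the action on $M$ is proper, $F$ is proper and its point preimages have uniformly bounded diameter. Theorem \ref{lowerbound}(a) now gives $\dim M\ge b(W)$.

Let $\Gamma$ be torsion-free. If $n=1$, then $\Gamma$ is free and acts properly on the plane, while $b(W)=2$. If $n\ge3$, Theorem \ref{upper} gives
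\begin{align}
\actdim(\Gamma)&\le\max\Big\{2d_2,\ \max_{p\text{ odd}}b_p(d_p)+1\Big\},\label{up1}\\
\actdim(\Gamma)&\le\max\{2d_2,\ \lceil3n/2\rceil+1\}.\label{up2}
\end{align}
The upper bound in Theorem \ref{main} and Theorem \ref{exact}(a) follow from \eqref{up1}. The number $\lceil3n/2\rceil+1$ equals $b_3(n)$ for even $n$ and $b_3(n)+1$ for odd $n$. So Theorem \ref{exact}(b) follows from \eqref{up2} and the two parts of Theorem \ref{lowerbound}. The example below shows that both values in Theorem \ref{main} occur.
\end{proof}

\begin{corollary}
Let $\Gamma$ be a torsion-free cocompact lattice in a thick building with $n\ge4$. Then $\actdim(\Gamma)\ge2\gdim(\Gamma)$ if and only if $d_2=n$.
\end{corollary}

\begin{proof}
Here $\gdim(\Gamma)=n$. If $d_2=n$, then $b(W)=2n$. If $d_2<n$, both terms on the right of \eqref{up2} are less than $2n$.
\end{proof}

\begin{example}
Let $L$ be a flag triangulation of the Moore space $S^1\cup_3D^2$, fine enough that no simplex separates it. Let $W_L$ be the right-angled Coxeter group with nerve $L$. We have $H^2(L;\ff_3)\ne0$, while for $p\ne3$ no subcomplex of $L$ carries a nonzero mod $p$ two-cycle. Deleting a vertex in the interior of the disk leaves a homotopy circle. So $W_L$ has $d_3=3$, and $d_p=2$ for $p\ne3$. By \eqref{formula}, its Davis complex has no compactly supported mod $3$ cohomology below degree $2$.

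The graph product of copies of $\zz/3$ over $L$ acts properly and cocompactly on a thick building of type $W_L$ \cite[Chapter 18]{davis}. Its commutator subgroup $\Gamma_0$ is torsion-free and has finite index. The power $\Gamma_0^j$ is a lattice in a thick building of type $W=W_L^j$. By the K\"unneth formula, $n=d_3=3j$, $d_p=2j$ for $p\ne3$, and $H^i_c(\Sigma;\ff_3)=0$ for $i<2j$. For $j\ge2$ we have $(n+1)/2<2j$, so Theorem \ref{exact}(b) gives
\[
\actdim(\Gamma_0^j)=\lceil9j/2\rceil+1=
\begin{cases}
b(W)&\text{if $j$ is even},\\
b(W)+1&\text{if $j$ is odd}.
\end{cases}
\]
\end{example}

\begin{remark}
For $j=1$, the group $H^2_c(\Sigma;\ff_3)$ is nonzero, so our argument does not force the product in Lemma \ref{borderline} to vanish. We do not know whether $\actdim(\Gamma_0)$ is $5$ or $6$.
\end{remark}

\end{document}
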